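\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\overline{\mathcal{O}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On the Eventual Regularity of Cross-Diffusion Systems with an Entropy Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the no-flux problem for cross-diffusion systems with an entropy structure, in any dimension and with any number of species. The solutions may be unbounded and the diffusion may degenerate. In the absence of reactions, we prove that every global weak solution satisfying the entropy inequality becomes classical after a finite time, and that it converges exponentially to its mean value in every $C^k$ norm. The result covers the multi-species Shigesada--Kawasaki--Teramoto system with detailed balance and the degenerate Busenberg--Travis system, for all data of finite entropy. It rests on a smoothing theorem which also allows reactions: a weak solution with small relative entropy $\cH_0$ with respect to a classical solution is itself classical after a time of order $\cH_0^{2/d}$. This order is sharp.
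\end{abstract}

\section{Introduction}
Cross-diffusion occurs when the gradient of one density drives the flux of another. A basic example is the population model of Shigesada, Kawasaki and Teramoto (SKT) \cite{SKT}, which for $n$ species reads
\begin{equation}\label{skt}
\partial_tu_i=\Delta\Big(u_i\Big(a_{i0}+\sum_{j=1}^na_{ij}u_j\Big)\Big)+f_i(u),\qquad i=1,\dots,n.
\end{equation}
If the populations move only down the gradients of their pressures, one obtains instead the generalized Busenberg--Travis system \cite{BT,JPZ}
\begin{equation}\label{bt}
\partial_tu_i=\nabla\cdot\Big(u_i\nabla\sum_{j=1}^na_{ij}u_j\Big)+f_i(u),\qquad i=1,\dots,n,
\end{equation}
which degenerates wherever a species is absent. Neither system has a comparison principle. Under natural conditions on the coefficients both dissipate a convex entropy, and this yields global weak solutions \cite{CJ04,CDJ,J15,JPZ}. The entropy also gives convergence to equilibrium in integral norms \cite{CJW,GJ} and weak--strong uniqueness \cite{CJ19,GHJ} for many systems of this kind.

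Much less is known about regularity. A regularity theory for general systems with an entropy structure is one of the open problems listed by J\"ungel \cite{J17}. Classical solutions exist locally in time \cite{Am}, but even uniformly parabolic systems can develop singularities \cite{SJ}. Global classical solutions are known for small data \cite{DM} and for special structures. Examples are the triangular SKT system \cite{HNP} and, in recent preprints, the full two-species SKT system \cite{Two} and the ternary Maxwell--Stefan system \cite{Bo}. The closest general result is due to Braukhoff, Raithel and Zamponi \cite{BRZ}, who proved interior partial regularity of weak solutions that are assumed to be \emph{bounded}. For $n\geq3$, general coefficients and large data in several dimensions, it has to our knowledge remained open whether the weak solutions of \eqref{skt} and \eqref{bt} ever become bounded, positive or smooth.

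We show that they acquire all three properties in finite time. We work with the general problem
\begin{equation}\label{sys}
\begin{cases}
\partial_tu=\nabla\cdot(A(u)\nabla u)+f(u),\qquad&x\in\Omega,\ t>0,\\
A(u)\partial_\nu u=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_I(x),&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^d$, $d\geq1$, is a smooth bounded domain. The unknown takes values in the closure of an open convex set $\cO\subset\R^n$, and $A\in C^\infty(\cO;\R^{n\times n})$. The following hypotheses are in force throughout.
\begin{enumerate}[(H1)]
\item There is $h\in C(\cS)\cap C^\infty(\cO)$ with $h''>0$ in $\cO$, which attains the minimum value $0$ at a point of $\cO$.
\item There is a continuous injective map $G:\cS\to\R^m$, smooth in $\cO$ with injective derivative there. There are continuous matrix functions $B,\Lambda$ on $\cS$, with $\Lambda=\Lambda^{T}\geq\kappa I$ for some $\kappa>0$, such that in $\cO$
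\[
A=BG',\qquad \zeta\cdot h''A\zeta=G'\zeta\cdot\Lambda G'\zeta\quad\text{for all }\zeta\in\R^n.
\]
\item $f\in C(\cS;\R^n)$ is smooth in $\cO$, and $P:=h'\cdot f$ extends continuously to $\cS$ with $P\leq C(1+h)$.
\item $|z|+|f(z)|+|B(z)|^2+h(z)^{d/(d+2)}\leq C(1+|G(z)|^2)$ for $z\in\cS$.
\end{enumerate}
Thus $G(u)$ collects the quantities whose gradients are controlled by the entropy dissipation. For \eqref{skt} these are $\sqrt{u_i}$ and $\sqrt{u_iu_j}$. We write
\[
H(u)=\int_\Omega h(u)\,dx,\qquad D(u)=\int_\Omega\nabla G(u):\Lambda(u)\nabla G(u)\,dx,
\]
and define the relative entropy by
\[
h(z|b)=h(z)-h(b)-h'(b)\cdot(z-b),\qquad \cH(u|v)=\int_\Omega h(u|v)\,dx.
\]
Initial data are always measurable maps $u_I:\Omega\to\cS$ with $H(u_I)<\infty$.

\begin{definition}\label{def}
A measurable map $u:\Omega\times(0,\infty)\to\cS$ is an entropy solution of \eqref{sys} if $H(u)\in L^\infty(0,T)$ and $G(u)\in L^2(0,T;H^1(\Omega))$ for every $T>0$, and there is a set $\cT\subset[0,\infty)$ of full measure, with $0\in\cT$ and $u(0):=u_I$, such that
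\begin{equation}\label{weak}
\int_\Omega u\cdot\varphi\,dx\Big|_s^t=\int_s^t\!\!\int_\Omega\big(u\cdot\partial_t\varphi-B(u)\nabla G(u):\nabla\varphi+f(u)\cdot\varphi\big)
\end{equation}
and
\begin{equation}\label{ent}
H(u(t))+\int_s^tD(u)\leq H(u(s))+\int_s^t\!\!\int_\Omega P(u)
\end{equation}
for all $s<t$ in $\cT$ and all $\varphi\in C^1(\overline\Omega\times[s,t];\R^n)$.
\end{definition}
Condition \eqref{ent} is the analogue of Leray's strong energy inequality. We may assume that $G(u(t))\in H^1(\Omega)$ for all $t\in\cT\setminus\{0\}$. If $s\in\cT$, then $u(\cdot+s)$ is an entropy solution with datum $u(s)$. We call a solution \emph{classical} on a time interval $I$ if it belongs to $C^\infty(\overline\Omega\times I;\cO)$.

Our first statement shows that this class is not empty. It is a variant of the existence theory in \cite{J15,CDJ}, included because we need \eqref{ent} from almost every starting time.

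\begin{theorem}\label{TH1}
If $h':\cO\to\R^n$ is onto, then \eqref{sys} has an entropy solution for every initial datum.
\end{theorem}

The main result applies to every entropy solution, however it was constructed. Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$.

\begin{theorem}\label{TH2}
Let $f=0$ and suppose that $u_*:=\frac1{|\Omega|}\int_\Omega u_I\,dx\in\cO$. There is $T_*<\infty$, depending only on the system, $\Omega$, $u_*$ and an upper bound for $H(u_I)$, such that every entropy solution of \eqref{sys} is classical on $[T_*,\infty)$. Moreover, let $\alpha>0$ be the smallest real part of the eigenvalues of $A(u_*)$. For every $k\in\mathbb N$ and $0<\lambda<\alpha\lambda_1$ there is $C>0$ such that
\begin{equation}\label{decay}
\|u(t)-u_*\|_{C^k(\overline\Omega)}\leq Ce^{-\lambda t}\qquad\text{for }t\geq T_*.
\end{equation}
\end{theorem}

\begin{corollary}\label{COR}
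Let $n,d\geq1$, $f=0$ and $\pi_1,\dots,\pi_n>0$. Consider either
\begin{enumerate}[(i)]
\item system \eqref{skt} with $a_{i0}>0$, $a_{ij}\geq0$ and $\pi_ia_{ij}=\pi_ja_{ji}$; or
\item system \eqref{bt}, where $(\pi_ia_{ij})$ has a positive definite symmetric part.
\end{enumerate}
Let each component of $u_I$ be nonnegative, not identically zero and in $L\log L(\Omega)$. Then entropy solutions exist. All of them are strictly positive and smooth on $\overline\Omega\times[T_*,\infty)$ and satisfy \eqref{decay}. In case (ii), and in case (i) when all $a_{ii}>0$, the time $T_*$ depends on $u_I$ only through the masses $\int_\Omega u_I\,dx$.
\end{corollary}

The core of the proof is the following smoothing theorem. Here reactions are allowed, and the reference solution need not be constant.

\begin{theorem}\label{TH3}
For every compact $K\subset\cO$ and $M>0$ there are $\e_0,C_0>0$ with the following property. Let $U$ be a classical solution on $[0,1]$ with values in $K$ and $\|U\|_{C^2(\overline\Omega\times[0,1])}\leq M$. Let $u$ be an entropy solution with $\cH_0:=\cH(u_I|U(0))\leq\e_0$. Then $u$ is classical on $(C_0\cH_0^{2/d},1]$, and on this interval
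\begin{equation}\label{smooth}
\|(u-U)(t)\|_{L^\infty(\Omega)}+\sqrt t\,\|\nabla(u-U)(t)\|_{L^\infty(\Omega)}\leq C_0\,t^{-d/4}\cH_0^{1/2}.
\end{equation}
\end{theorem}

Estimate \eqref{smooth} has the form of the $L^2$--$L^\infty$ estimate for the heat equation, and the case $\cH_0=0$ is weak--strong uniqueness. Remark \ref{LV} gives a consequence for Lotka--Volterra reactions. We make no claim about singularities or uniqueness before the time $T_*$.

The proof of Theorem \ref{TH2} has a waiting step and a stability step. This division goes back to Leray \cite{Le}. Jiang \cite{Ji} carried it out for a three-dimensional chemotaxis system, where the dissipation controls scaling-invariant norms and the constant state is stable in those norms. For \eqref{sys} the scaling-invariant norms are those of $L^\infty$ and $\dot W^{1,d}$. The dissipation controls neither when $d\geq3$, so waiting alone does not reach the range of the classical stability theory.

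We therefore repeat the waiting step at infinitely many scales. Suppose that $\cH(u|v)\leq e$ for a regular solution $v$. Within a time $\tau$ there is an instant at which the relative dissipation is at most $Ce/\tau$. At that instant we add to $v$ a truncation of $u-v$, smoothed at length $\ell$. This reduces the relative entropy to about $(\ell^2/\tau)e$ and changes $v$ by about $\ell^{-d/2}e^{1/2}$ in $L^\infty$. We keep $\ell^2/\tau$ equal to a small constant and halve $\ell$ at each step. Then both the waiting times and the corrections are summable. After a finite time, $u$ is a limit of uniformly regular solutions.

Several ingredients come from elsewhere. The relative entropy computation is of the type used in \cite{Fi,CJ19}. Large values are handled by De Giorgi's device of applying Sobolev's inequality on a small level set. Successive approximation by regular solutions is familiar from \cite{Ca}, and inserting smoothed information at discrete times is used in data assimilation \cite{HOT}.

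Section 2 collects the auxiliary estimates. Theorem \ref{TH1} is proved in Section 3. Section 4, which does not use Section 3 except for the existence claim in Corollary \ref{COR}, contains the proofs of the regularity results.

\section{Some Preliminaries}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $X\asymp Y$ if $cY\leq X\leq CY$. We fix
\[
\sigma=1+\frac2d,\qquad p=2(d+2),\qquad p'=\frac p{p-1}.
\]
By (H1), $h(z)\geq c|z|-C$, so the sublevel sets of $h$ are compact. By (H4), $G$ is proper. Hence $G$ is a homeomorphism of $\cS$ onto a closed subset of $\R^m$.

We begin with Sobolev's inequality for functions of small support.

\begin{lemma}\label{sob}
If $g\in H^1(\Omega)$ and $\mu:=|\{g\neq0\}|\leq|\Omega|/2$, then
\[
\|g\|_{2\sigma}^2\leq C\mu^{\frac4{d(d+2)}}\|\nabla g\|_2^2,\qquad\|g\|_2^2\leq C\mu^{\frac2d}\|\nabla g\|_2^2.
\]
\end{lemma}
\begin{proof}
The Poincar\'e and Gagliardo--Nirenberg inequalities give $\|g\|_{2\sigma}^{2\sigma}\leq C\|\nabla g\|_2^2\|g\|_2^{4/d}$. Both assertions follow by combining this with H\"older's inequality $\|g\|_2^2\leq\mu^{2/(d+2)}\|g\|_{2\sigma}^2$.
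\end{proof}

\begin{lemma}\label{comp}
Let $R>0$. Uniformly over the maps $u:\Omega\to\cS$ with $H(u)\leq R$,
\begin{equation}\label{tight}
\lim_{L\to\infty}|\{|G(u)|>L\}|=0,\qquad\|G(u)\|_{H^1}\leq C_R+C\|\nabla G(u)\|_2.
\end{equation}
The set $\mathcal C_R=\{u:H(u)+\|\nabla G(u)\|_2^2\leq R\}$ is compact in $L^1(\Omega)$, and $u\mapsto h(u)$ is continuous from $\mathcal C_R$ to $L^1(\Omega)$.
\end{lemma}
\begin{proof}
Since $G$ is bounded on sublevel sets of $h$, \eqref{tight} follows from the Chebyshev and Poincar\'e inequalities. The embedding $H^1\subset L^{2\sigma}$ is compact and $G(\cS)$ is closed. So every sequence in $\mathcal C_R$ has a subsequence with $G(u_j)\to G(u)$ weakly in $H^1$, strongly in $L^{2\sigma}$ and a.e., for some $u$. Then $u_j\to u$ a.e. By (H4) and Vitali's theorem, $u_j\to u$ and $h(u_j)\to h(u)$ in $L^1$. In particular $u\in\mathcal C_R$.
\end{proof}

Now fix $K$ and $M$ as in Theorem \ref{TH3}. In the rest of this section and in Sections 4.1--4.2, constants depend only on $K$, $M$, $\Omega$ and the system, unless stated otherwise. Let $K_s=\{z:\operatorname{dist}(z,K)\leq s\}$ and choose $\rho\in(0,1)$ with $K_{2\rho}\subset\cO$. As $G|_{\cO}$ is a smooth embedding, there is $\Psi\in C_c^\infty(\R^m;\R^n)$ with
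\[
\Psi(G(z))=z\qquad\text{for }z\in K_{2\rho}.
\]

\begin{lemma}\label{point}
Uniformly in $b\in K_\rho$,
\begin{align}
&h(z|b)\asymp|z-b|^2\asymp|G(z)-G(b)|^2&&\text{for }z\in K_{2\rho},\label{near}\\
&h(z|b)\asymp1+|z|+h(z),\quad|G(z)-G(b)|\asymp1+|G(z)|&&\text{for }z\in\cS\setminus K_{2\rho}.\label{far}
\end{align}
\end{lemma}
\begin{proof}
The convex hull of $K_{2\rho}$ is a compact subset of $\cO$ and $\Psi$ is Lipschitz. This gives \eqref{near}. If $z\notin K_{2\rho}$, then $|z-b|>\rho$, and convexity along the segment from $b$ to $z$ gives $h(z|b)\geq c|z-b|\geq c'(1+|z|)$. Since $|h(z|b)-h(z)|\leq C(1+|z|)$, the first part of \eqref{far} follows. The second holds because $G$ is continuous, injective and proper.
\end{proof}

For $u:\Omega\to\cS$ with $G(u)\in H^1(\Omega)$ and $v\in W^{1,\infty}(\Omega;K_\rho)$, we use the notation
\begin{equation}\label{not}
\begin{gathered}
Z=G(u)-G(v),\qquad y=\Psi(G(u))-v,\qquad E=\{x:u(x)\notin K_{2\rho}\},\\
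\cH=\cH(u|v),\qquad\cG=\cG(u|v)=\|\nabla Z\|_2^2.
\end{gathered}
\end{equation}
The function $y$ belongs to $H^1\cap L^\infty$ and equals $u-v$ outside $E$. Since $v=\Psi(G(v))$,
\[
\nabla y=\Psi'(G(u))\nabla Z+\big(\Psi'(G(u))-\Psi'(G(v))\big)\nabla G(v).
\]
Hence Lemma \ref{point} gives
\begin{equation}\label{y}
|y|^2\leq C\min\{1,|Z|^2\}\leq Ch(u|v),\qquad|\nabla y|^2\leq C|\nabla Z|^2+C|\nabla v|^2h(u|v).
\end{equation}
The set $E$ contains all large values of $u$ and all degeneracies of the system. Its contribution is of higher order.

\begin{lemma}\label{tail}
There is $\e_1>0$ such that $\cH\leq\e_1$ implies
\begin{align}
\int_E\big(|Z|^2+h(u|v)\big)\,dx&\leq C\cH^{2/d}\cG,\label{tail1}\\
\big\|1+|u|\big\|_{L^{p'}(E)}&\leq C\cH^{2/(dp)}\,\cH^{3/4}\cG^{1/4}.\label{tail2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{far}, $|Z|\geq2c_0$ on $E$ for some $c_0>0$. Put $g=(|Z|-c_0)_+$. Then $|Z|\leq2g$ on $E$, and $|\{g\neq0\}|\leq C\cH$ by \eqref{y}. Lemma \ref{sob} yields
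\[
\int_E|Z|^2\leq C\cH^{2/d}\cG,\qquad\big\||Z|^2\big\|_{L^\sigma(E)}\leq C\cH^{\frac4{d(d+2)}}\cG.
\]
By (H4) and \eqref{far}, $1+|u|+h(u|v)^{1/\sigma}\leq C|Z|^2$ on $E$. Therefore
\[
\int_Eh(u|v)\leq\cH^{1-1/\sigma}\Big(\int_Eh(u|v)\Big)^{1/\sigma}\leq C\cH^{\frac2{d+2}+\frac4{d(d+2)}}\cG=C\cH^{2/d}\cG.
\]
Finally, $\|1+|u|\|_{L^1(E)}\leq C\cH$ and $\frac1{p'}=\frac34+\frac1{4\sigma}$. Interpolation between $L^1(E)$ and $L^\sigma(E)$ gives \eqref{tail2}.
\end{proof}

We end with the linear theory. Let $X=\{w\in W^{2,p}(\Omega;\R^n):\partial_\nu w=0\}$. For $0<r\leq1$ we equip $X$ with the scaled norm
\[
\|w\|_{(r)}=r^{-d/p}\big(\|w\|_p+r^2\|\Delta w\|_p\big).
\]
Elliptic regularity and the Gagliardo--Nirenberg inequality give, for $w\in X$,
\begin{equation}\label{GN}
\begin{gathered}
\|w\|_\infty+r\|\nabla w\|_\infty+r^{1-d/p}\|\nabla w\|_p\leq C\|w\|_{(r)},\\
\|\nabla w\|_{2p}^2\leq C\|w\|_\infty\big(\|w\|_p+\|\Delta w\|_p\big).
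\end{gathered}
\end{equation}
By (H2), $h''A$ has a positive definite symmetric part in $\cO$. Hence the eigenvalues of $A$ have positive real parts. The operator $A\Delta$ is thus normally elliptic, and the Neumann condition satisfies the Lopatinskii--Shapiro condition. We use the following standard result \cite{Am,DHP}.

\begin{lemma}\label{lin}
Let $b\in C^1(\overline\Omega;K)$ with $\|b\|_{C^1}\leq M$. The operator $L=A(b(x))\Delta$ with domain $X$ generates an analytic semigroup on $L^p(\Omega;\R^n)$ and has maximal $L^p$-regularity. That is, for $0<t,T\leq1$,
\begin{gather*}
\|e^{tL}w\|_p+t\|\Delta e^{tL}w\|_p\leq C\|w\|_p,\\
\Big\|\Delta\int_0^te^{(t-s)L}F(s)\,ds\Big\|_{L^p(\Omega\times(0,T))}\leq C\|F\|_{L^p(\Omega\times(0,T))}.
\end{gather*}
\end{lemma}
The constants are uniform in $b$, because the estimates persist under uniformly small changes of the coefficients and the admissible $b$ form a precompact subset of $C(\overline\Omega)$. Since $L$ commutes with $e^{tL}$ and $|Lw|\asymp|\Delta w|$, we also have
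\begin{equation}\label{semi}
\|e^{tL}w\|_{(r)}\leq C\|w\|_{(r)}\qquad\text{for }w\in X,\ 0\leq t\leq1.
\end{equation}

\section{Existence of Entropy Solutions}
\subsection{The Discrete Entropy Inequality}
As in \cite{J15}, we discretize in time and solve for the entropy variable $\xi=h'(u)$. Under the assumption of Theorem \ref{TH1}, $h':\cO\to\R^n$ is a diffeomorphism. Let $N$ be large, let $\tau=1/N$, and let $V_N$ be the space of $\R^n$-valued polynomials of degree at most $N$. Starting from $u^0=u_I$, we seek $\xi^k\in V_N$ such that $u^k=(h')^{-1}(\xi^k)$ satisfies, for all $\varphi\in V_N$,
\begin{equation}\label{scheme}
\int_\Omega(u^k-u^{k-1})\cdot\varphi+\tau\int_\Omega\big(A(u^k)\nabla u^k:\nabla\varphi-f(u^k)\cdot\varphi+\tau\xi^k\cdot\varphi\big)=0.
\end{equation}

\begin{lemma}\label{disc}
For large $N$, problem \eqref{scheme} is solvable for every $k\geq1$, and
\begin{equation}\label{dent}
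H(u^k)-H(u^{k-1})+\tau D(u^k)-\tau\int_\Omega P(u^k)+\tau^2\|\xi^k\|_2^2\leq0.
\end{equation}
\end{lemma}
\begin{proof}
Take any $\xi^k\in V_N$ and $\varphi=\xi^k$. By convexity of $h$, the left side of \eqref{scheme} is at least the left side of \eqref{dent}. By (H3), the latter is positive when $\tau$ is small and $\|\xi^k\|_2$ is large. Brouwer's theorem therefore provides a solution, and this solution satisfies \eqref{dent}.
\end{proof}

Set $(u_N,\xi_N)=(u^k,\xi^k)$ on $((k-1)\tau,k\tau]$ and $u_N(0)=u_I$. The discrete Gronwall inequality and \eqref{tight} give, for every $T>0$,
\begin{equation}\label{apr}
\sup_{t\leq T}H(u_N(t))+\int_0^T\big(D(u_N)+\|G(u_N)\|_{H^1}^2+\tau\|\xi_N\|_2^2\big)\,dt\leq C_T.
\end{equation}

\subsection{Proof of Theorem \ref{TH1}}
Let $(\varphi_j)$ be a basis of the $\R^n$-valued polynomials. By \eqref{scheme}, \eqref{apr} and (H4), each function $t\mapsto\int_\Omega u_N\cdot\varphi_j$ has bounded variation on $[0,T]$, uniformly for large $N$. By Helly's theorem, all these functions converge pointwise along a subsequence.

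On the compact set $\mathcal C_R$, the map $u\mapsto(u,h(u))\in L^1\times L^1$ is uniformly continuous for the metric $\sum_j2^{-j}\min\{1,|\int_\Omega(u-v)\cdot\varphi_j|\}$. Moreover, $u_N(t)\in\mathcal C_R$ outside a subset of $(0,T)$ of measure at most $C_T/R$. Hence $(u_N,h(u_N))$ is Cauchy in measure on $(0,T)$ with values in $L^1\times L^1$, and it is bounded. Along a further subsequence,
\[
u_N\to u,\qquad h(u_N)\to h(u)
\]
a.e., in $L^1(\Omega\times(0,T))$ for every $T$, and in $L^1(\Omega)$ for all $t$ in a set $\cT\ni0$ of full measure. Also $G(u_N)\rightharpoonup G(u)$ in $L^2(0,T;H^1)$ and $\tau\xi_N\to0$ in $L^2(\Omega\times(0,T))$.

Lemma \ref{sob} applied to $(|G(u_N)|-L)_+$, together with \eqref{tight}, shows that $|G(u_N)|^2$ is uniformly integrable on $\Omega\times(0,T)$. By (H4), $B(u_N)\to B(u)$ in $L^2$ and $f(u_N)\to f(u)$ in $L^1$. Summing \eqref{scheme} by parts and letting $N\to\infty$, we obtain \eqref{weak} for polynomials in $(x,t)$. The general case follows by density.

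The fields $\Lambda(u_N)^{1/2}\nabla G(u_N)$ are bounded in $L^2$, and Egorov's theorem identifies their weak limit as $\Lambda(u)^{1/2}\nabla G(u)$. So the dissipation is lower semicontinuous. For the reaction term we apply Fatou's lemma to $C(1+h(u_N))-P(u_N)\geq0$. Summing \eqref{dent} and passing to the limit gives \eqref{ent} for all $s<t$ in $\cT$.\qed

\section{Eventual Regularity of the Entropy Solutions}
In Sections 4.1--4.2, $0<r\leq1$, and $U$ is a classical solution on $[0,r^2]$ with values in $K$ and $C^2$ norm at most $M$. Constants do not depend on $r$ unless stated otherwise.

\subsection{Comparison Solutions with Jumps}
We first construct strong solutions near $U$ that jump by prescribed amounts at prescribed times. The bounds must not depend on the number of jumps. Noting that $2-\frac{d+2}p=\frac32$, we use the scaling-invariant norms
\begin{gather*}
\|F\|_*=r^{3/2}\|F\|_{L^p(\Omega\times(0,r^2))},\\
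\cN(w)=\sup_{0\leq t\leq r^2}\big(r^{-d/p}\|w\|_p+\|w\|_\infty+r\|\nabla w\|_\infty\big)+\|\Delta w\|_*.
\end{gather*}
As usual, $W^{2,1}_p$ is the space of functions with $w,\nabla w,\nabla^2w,\partial_tw\in L^p$. Since $p>d+2$, such functions and their spatial gradients are H\"older continuous.

\begin{lemma}\label{jump}
There are $r_0,\eta_0\in(0,1)$ with the following property. Let $r\leq r_0$, $k\geq0$, $0=t_0<t_1<\dots<t_k<r^2$, and let $w_1,\dots,w_k\in X$ satisfy $\eta:=\sum_j\|w_j\|_{(r)}\leq\eta_0$. Then there is $v:\overline\Omega\times[0,r^2]\to K_\rho$, right-continuous in time, such that:
\begin{enumerate}[(i)]
\item on each interval $(t_0,t_1),\dots,(t_k,r^2)$, $v$ is a $W^{2,1}_p$ solution of the first equation in \eqref{sys} with $\partial_\nu v=0$;
\item $v(0)=U(0)$ and $v(t_j)=v(t_j-)+w_j$ for $1\leq j\leq k$;
\item with $\partial_tv$ taken between the jumps,
\begin{equation}\label{vb}
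\cN(v-U)\leq C\eta,\qquad r\sup_t\|\nabla v\|_\infty+\|\partial_tv\|_*\leq C(\eta+r);
\end{equation}
\item the restriction of $v$ to $[0,t)$ depends only on the jumps before time $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=A(U(\cdot,0))\Delta$. For $F\in L^p(\Omega\times(0,r^2))$ put
\[
w[F](t)=\sum_{j\geq1,\ t_j\leq t}e^{(t-t_j)L}w_j+\int_0^te^{(t-s)L}F(s)\,ds.
\]
Lemma \ref{lin} and \eqref{GN} with $r$ replaced by $\sqrt t$ give
\[
\|e^{tL}\phi\|_\infty+\sqrt t\,\|\nabla e^{tL}\phi\|_\infty\leq Ct^{-d/(2p)}\|\phi\|_p.
\]
We apply H\"older's inequality in time, which is possible since $(\frac12+\frac d{2p})p'<1$. Together with maximal regularity and \eqref{semi}, this yields
\begin{equation}\label{wF}
\cN(w[F])\leq C_1(\eta+\|F\|_*).
\end{equation}

Write the equation as $\partial_tv=A(v)\Delta v+g(v,\nabla v)$, where $g(v,\nabla v)=\sum_i(A'(v)\partial_iv)\partial_iv+f(v)$. Then $v=U+w[F]$ satisfies (i) and (ii) provided that $F=\mathcal F(w[F])$, where
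\begin{align*}
\mathcal F(w)={}&\big(A(U+w)-A(U(\cdot,0))\big)\Delta w+\big(A(U+w)-A(U)\big)\Delta U\\
&+g(U+w,\nabla U+\nabla w)-g(U,\nabla U).
\end{align*}
Let $\cN(w),\cN(\tilde w)\leq\delta\leq\rho$ and $\omega=w-\tilde w$. Pointwise,
\begin{align*}
|\mathcal F(w)-\mathcal F(\tilde w)|\leq{}&C(\delta+r^2)|\Delta\omega|+C\big(1+|\nabla w|+|\nabla\tilde w|\big)|\nabla\omega|\\
&+C\big(1+|\Delta\tilde w|+|\nabla w|^2+|\nabla\tilde w|^2\big)|\omega|.
\end{align*}
By \eqref{GN}, every $X$-valued function $\phi$ satisfies
\[
\|\phi\|_*\leq r^2\cN(\phi),\qquad\|\nabla\phi\|_*\leq Cr\cN(\phi),\qquad\big\||\nabla\phi|^2\big\|_*\leq C\cN(\phi)^2.
\]
Using the Cauchy--Schwarz inequality for the products of gradients, we obtain
\[
\|\mathcal F(w)-\mathcal F(\tilde w)\|_*\leq C(\delta+r)\,\cN(w-\tilde w).
\]
Take $\delta=2C_1\eta$ and note that $\mathcal F(0)=0$. For small $\eta_0$ and $r_0$, the map $F\mapsto\mathcal F(w[F])$ is then a contraction of the ball $\|F\|_*\leq\eta$. Its fixed point defines $v$. The bounds \eqref{vb} follow from \eqref{wF} and $\partial_tv=\partial_tU+Lw[F]+F$. Property (iv) holds for each Picard iterate starting from $F=0$, and hence for the limit.
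\end{proof}

\subsection{Smoothing from Small Relative Entropy}
Next we compare an entropy solution with the functions just constructed.

\begin{lemma}\label{rel}
After decreasing $r_0$ and $\eta_0$, the following holds. Let $u$ be an entropy solution, let $v$ be as in Lemma \ref{jump}, and use the notation \eqref{not} at each time. If $t_k\in\cT$ and $\cH(t_k)\leq r^d/4$, then
\begin{equation}\label{relest}
\cH(t)\leq2\cH(t_k)\quad\text{for }t\in\cT\cap[t_k,r^2],\qquad\int_{t_k}^{r^2}\cG\,dt\leq C\cH(t_k).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the relative entropy inequality.} By (H4), $u\in L^\infty(0,r^2;L^1)\cap L^1(0,r^2;L^\sigma)\subset L^4(0,r^2;L^{p'})$, and both $B(u)\nabla G(u)$ and $f(u)$ are integrable. By density, \eqref{weak} extends to test functions in $W^{2,1}_p$. We take $\varphi=h'(v)$, subtract the result from \eqref{ent}, and use $\partial_t(v\cdot h'(v)-h(v))=v\cdot h''(v)\partial_tv$. This gives
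\begin{equation}\label{R}
\cH(t)\leq\cH(t_k)+\int_{t_k}^t\cR\qquad\text{for }t\in\cT\cap[t_k,r^2],
\end{equation}
with the integrable function
\[
\cR=-D(u)+\int_\Omega\big(B(u)\nabla G(u):\nabla h'(v)+P(u)-f(u)\cdot h'(v)-h''(v)\partial_tv\cdot(u-v)\big).
\]
Split $u-v=y+(u-\Psi(G(u)))$, where the second term vanishes outside $E$. In the part containing $y$, insert the equation for $v$ and integrate by parts. We find
\begin{equation}\label{R2}
\cR\leq\int_\Omega(I_1+I_2)\,dx+C\int_E|\partial_tv|(1+|u|)\,dx,
\end{equation}
where
\begin{align*}
I_1&=-\nabla G(u):\Lambda(u)\nabla G(u)+B(u)\nabla G(u):\nabla h'(v)+A(v)\nabla v:\nabla(h''(v)y),\\
I_2&=P(u)-f(u)\cdot h'(v)-f(v)\cdot h''(v)y.
\end{align*}

\emph{Step 2: estimates outside $E$.} Here $u=v+y$, and we write $\nabla u$ for $\nabla v+\nabla y$. By locality of weak gradients, $\nabla G(u)=G'(u)\nabla u$ a.e.\ on this set. With $W=h''(u)\nabla u-h''(v)\nabla v$, hypothesis (H2) gives
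\[
I_1=-\big(A(u)\nabla u-A(v)\nabla v\big):W-A(v)\nabla v:\big(W-\nabla(h''(v)y)\big).
\]
By Taylor's formula,
\begin{gather*}
A(u)\nabla u-A(v)\nabla v=A(u)\nabla y+O(|y||\nabla v|),\qquad W=h''(u)\nabla y+O(|y||\nabla v|),\\
\begin{aligned}
W-\nabla(h''(v)y)&=\big(h''(u)-h''(v)\big)\nabla y+\big(h''(u)-h''(v)-h'''(v)y\big)\nabla v\\
&=O\big(|y||\nabla y|+|y|^2|\nabla v|\big).
\end{aligned}
\end{gather*}
Since $A(u)\nabla y:h''(u)\nabla y\geq c|\nabla y|^2$, Young's inequality gives $I_1\leq-c|\nabla y|^2+C|\nabla v|^2|y|^2$. Moreover, $|\nabla Z|\leq C(|\nabla y|+|y||\nabla v|)$ and
\[
I_2=\big(h'(u)-h'(v)\big)\cdot f(u)-h''(v)y\cdot f(v)=O(|y|^2).
\]
Consequently,
\begin{equation}\label{good}
I_1+I_2\leq-c|\nabla Z|^2+C(1+|\nabla v|^2)\,h(u|v)\qquad\text{outside }E.
\end{equation}

\emph{Step 3: estimates on $E$.} Here we use $|y|\leq C$ and $|\nabla y|\leq C|\nabla G(u)|+|\nabla v|$ to get
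\[
I_1\leq-\tfrac\kappa2|\nabla G(u)|^2+C(1+|B(u)|^2)|\nabla v|^2,\qquad I_2\leq C\big(1+h(u)+|f(u)|\big).
\]
By (H4) and \eqref{far},
\begin{equation}\label{bad}
I_1+I_2\leq-\tfrac\kappa4|\nabla Z|^2+C(1+|\nabla v|^2)|Z|^2+Ch(u|v)\qquad\text{on }E.
\end{equation}

\emph{Step 4: absorption.} Assume $r_0^d\leq\e_1$ and consider a time at which $\cH\leq r^d$. Combining \eqref{R2}--\eqref{bad} with Lemma \ref{tail}, we obtain
\[
\cR\leq-c\,\cG+C\big(1+\|\nabla v\|_\infty^2\big)\big(\cH+r^2\cG\big)+Cr^{2/p}\|\partial_tv\|_p\,\cH^{3/4}\cG^{1/4}.
\]
By \eqref{vb}, $r^2(1+\|\nabla v\|_\infty^2)\leq C(\eta_0+r_0)^2$. For small $\eta_0$ and $r_0$, Young's inequality therefore gives
\begin{equation}\label{R3}
\cR\leq-\frac c2\cG+\beta\cH,\qquad\beta=C\Big(1+\|\nabla v\|_\infty^2+\big(r^{2/p}\|\partial_tv\|_p\big)^{4/3}\Big).
\end{equation}
By H\"older's inequality, $\int_0^{r^2}(r^{2/p}\|\partial_tv\|_p)^{4/3}dt\leq\|\partial_tv\|_*^{4/3}$. In view of \eqref{vb}, we may thus also arrange that $\int_0^{r^2}\beta\,dt\leq\log2$.

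The function $Y(t)=\cH(t_k)+\int_{t_k}^t\max\{\cR,0\}$ is absolutely continuous, and $\cH\leq Y$ on $\cT\cap[t_k,r^2]$ by \eqref{R}. As long as $Y\leq r^d$, we have $Y'\leq\beta Y$ and hence $Y\leq2\cH(t_k)\leq r^d/2$. By continuity this bound holds on all of $[t_k,r^2]$, which proves the first part of \eqref{relest}. The second follows by inserting \eqref{R3} into \eqref{R}.
\end{proof}

The next lemma turns small relative dissipation into a better approximation of $u$. Let $e^{t\Delta}$ be the Neumann heat semigroup.

\begin{lemma}\label{corr}
In the notation \eqref{not}, let $\cH\leq\e_1$, $0<\ell\leq r$ and $w=e^{\ell^2\Delta}y$. Then $w\in X$ and
\begin{equation}\label{c1}
\|w\|_{(r)}\leq C(r/\ell)^2\,\ell^{-d/2}\cH^{1/2}.
\end{equation}
If $v+w$ takes values in $K_\rho$, then also
\begin{equation}\label{c2}
\cH(u|v+w)\leq C\big(\ell^2+\cH^{2/d}\big)\cG+C\ell^2\|\nabla v\|_\infty^2\cH.
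\end{equation}
\end{lemma}
\begin{proof}
The $L^2$--$L^p$ estimates for the heat semigroup give $\|w\|_{(\ell)}\leq C\ell^{-d/2}\|y\|_2$. Since $\|w\|_{(r)}\leq(r/\ell)^2\|w\|_{(\ell)}$, estimate \eqref{c1} follows from \eqref{y}.

By Lemma \ref{point}, $h(u|v+w)\leq C|y-w|^2$ outside $E$ and $h(u|v+w)\leq Ch(u|v)$ on $E$. The spectral theorem gives $\|y-w\|_2\leq\ell\|\nabla y\|_2$. Now \eqref{c2} follows from \eqref{y} and \eqref{tail1}.
\end{proof}

We can now carry out the iteration described in the introduction.

\begin{proposition}\label{prop}
There is $\e_2>0$ with the following property. Let $r\leq r_0$ and let $u$ be an entropy solution with $\e:=r^{-d}\cH(u_I|U(0))\leq\e_2$. Then $u$ is classical on $(r^2/3,r^2]$ with values in $K_\rho$, and on this interval
\begin{equation}\label{propest}
\|(u-U)(t)\|_\infty+r\|\nabla(u-U)(t)\|_\infty\leq C\e^{1/2}.
\end{equation}
Moreover, $\|u\|_{C^j(\overline\Omega\times[r^2/2,r^2])}\leq C(j,r)$ for every $j$.
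\end{proposition}
\begin{proof}
Assume $\e_2\leq1/4$. With $\theta\in(0,1)$ to be chosen, set
\[
q=2^{-(d+6)},\qquad e_k=\e r^dq^k,\qquad\ell_k=\theta2^{-k}r.
\]
We construct times $0=t_0<t_1<\cdots$ in $\cT$ and jumps $w_1,w_2,\dots\in X$. Let $v^k$ be the function of Lemma \ref{jump} with the first $k$ jumps. We shall achieve
\begin{gather}
\cH\big(u(t_k)|v^k(t_k)\big)\leq e_k,\label{i1}\\
t_{k+1}-t_k\leq4^{-k-1}r^2,\qquad\|w_{k+1}\|_{(r)}\leq C_2\theta^{-2-d/2}\e^{1/2}2^{-k}.\label{i2}
\end{gather}
Here $C_2$, and $C_3$ below, are independent of $k,r,\theta,\e$. We require that
\begin{equation}\label{small}
2C_2\theta^{-2-d/2}\e_2^{1/2}\leq\eta_0,
\end{equation}
so that \eqref{i2} keeps the sum of the jumps within the range of Lemma \ref{jump}.

For $k=0$ we have $v^0=U$, and \eqref{i1} holds. Suppose that $t_j$ and $w_j$ have been chosen for $j\leq k$. By Lemma \ref{rel},
\begin{equation}\label{i3}
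\cH(u|v^k)\leq2e_k\quad\text{on }\cT\cap[t_k,r^2],\qquad\int_{t_k}^{r^2}\cG(u|v^k)\,dt\leq Ce_k.
\end{equation}
Hence there is $t_{k+1}\in\cT\cap(t_k,t_k+4^{-k-1}r^2)$ at which
\[
\cG(u|v^k)\leq C4^kr^{-2}e_k.
\]
Let $w_{k+1}$ be given by Lemma \ref{corr} for the pair $u(t_{k+1})$, $v^k(t_{k+1})$ and $\ell=\ell_k$. Since
\[
(r/\ell_k)^2\,\ell_k^{-d/2}e_k^{1/2}=\theta^{-2-d/2}\e^{1/2}2^{-k},
\]
estimate \eqref{c1} gives \eqref{i2}. Thus $v^{k+1}$ is well defined and takes values in $K_\rho$. By Lemma \ref{jump}(ii) and (iv), $v^{k+1}(t_{k+1})=v^k(t_{k+1})+w_{k+1}$.

We have $e_k^{2/d}\leq\e^{2/d}4^{-k}r^2$ and $\|\nabla v^k\|_\infty\leq C/r$. Therefore \eqref{c2} gives
\begin{align*}
\cH\big(u(t_{k+1})|v^{k+1}(t_{k+1})\big)&\leq C\big(\ell_k^2+e_k^{2/d}\big)4^kr^{-2}e_k+C\ell_k^2r^{-2}e_k\\
&\leq C_3\big(\theta^2+\e^{2/d}\big)e_k.
\end{align*}
First fix $\theta$ with $C_3\theta^2\leq q/2$. Then fix $\e_2$ so that $C_3\e_2^{2/d}\leq q/2$ and \eqref{small} holds. This proves \eqref{i1} for $k+1$ and closes the induction.

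All the times $t_k$ are smaller than $r^2/3$. By \eqref{vb}, the functions $v^k$ are therefore bounded in $W^{2,1}_p(\Omega\times(r^2/3,r^2))$, and $\cN(v^k-U)\leq C\e^{1/2}$. By \eqref{i3} and Lemma \ref{point}, they converge to $u$ in $L^1$ of this cylinder. So on this cylinder $u$ belongs to $W^{2,1}_p$ with norm at most $C(r)$, takes values in $K_\rho$, and satisfies $\partial_\nu u=0$ and \eqref{propest}.

In particular, $u$ and $\nabla u$ are H\"older continuous up to the boundary. Hence $\partial_tu-A(u)\Delta u=g(u,\nabla u)$ is a linear parabolic system for $u$ with H\"older continuous coefficients and right side. Repeated use of the Schauder theory for parabolic systems \cite{So}, with cutoffs in time, gives smoothness and the stated $C^j$ bounds.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH3}.}\\
Let $\e_0$ be small. We apply Lemma \ref{rel} with $v=U$ and $r=r_0$ on at most $2r_0^{-2}+1$ overlapping intervals, each starting at a point of $\cT$. This gives
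\[
\cH(u(s)|U(s))\leq C\cH_0\qquad\text{for }s\in\cT\cap[0,1).
\]
If $(\cH_0/\e_2)^{2/d}<t\leq r_0^2$, we apply Proposition \ref{prop} with $r=\sqrt t$. If $r_0^2<t\leq1$, we choose $s\in\cT\cap(t-r_0^2,t-r_0^2/2)$ and apply it to $u(\cdot+s)$ and $U(\cdot+s)$ with $r=\sqrt{t-s}$. In both cases $u$ is classical on $(t-\frac23r^2,t]$, and \eqref{propest} gives \eqref{smooth}. Letting $t$ vary proves the theorem.\qed

\subsection{Proofs of Theorem \ref{TH2} and Corollary \ref{COR}}
It remains to show that large solutions reach the range of Theorem \ref{TH3}.

\begin{lemma}\label{wait}
Let $u_*\in\cO$ and $\e,R>0$. There is $\delta>0$ such that $D(u)\geq\delta$ for every $u$ with mean value $u_*$, $G(u)\in H^1(\Omega)$, $H(u)\leq R$ and $\cH(u|u_*)\geq\e$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of such maps with $D(u_j)\to0$. By Lemma \ref{comp}, a subsequence converges in $L^1$ to some $u$ with mean value $u_*$, $\nabla G(u)=0$ and $\cH(u|u_*)\geq\e$. Since $G$ is injective, $u$ is constant. Then $u=u_*$, a contradiction.
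\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH2}.}\\
Since $f=0$, \eqref{weak} shows that $u(t)$ has mean value $u_*$ for $t\in\cT$. Hence $\cH(u(t)|u_*)=H(u(t))-|\Omega|h(u_*)$. By \eqref{ent}, this quantity is nonincreasing on $\cT$, and
\[
\int_0^\infty D(u)\,dt\leq H(u_I)\leq R,
\]
where $R$ is the given upper bound. By Lemma \ref{wait}, for every $\e>0$ we have $\cH(u(s)|u_*)<\e$ for all $s\in\cT$ with $s>R/\delta$.

Take $K=\{u_*\}$, $U\equiv u_*$ and $\e=\e_2r_0^d$. Apply Proposition \ref{prop} with $r=r_0$ to $u(\cdot+s)$ for each such $s$. It follows that $u$ is classical on $[T_*,\infty)$ with $T_*=R/\delta+1$, and that all its derivatives are bounded there. Since $\cH(u(s)|u_*)\to0$, estimate \eqref{propest} also shows that $u(t)\to u_*$ uniformly.

To obtain the rate, choose $\alpha'\in(\lambda/\lambda_1,\alpha)$. By Lyapunov's theorem there is a symmetric positive definite matrix $\Pi$ with $\zeta\cdot\Pi A(u_*)\zeta>\alpha'\zeta\cdot\Pi\zeta$ for $\zeta\neq0$. For large $t$ the same holds with $A(u(x,t))$ in place of $A(u_*)$. Since $w=u-u_*$ has mean value zero, Poincar\'e's inequality gives
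\[
\frac d{dt}\int_\Omega w\cdot\Pi w=-2\int_\Omega\nabla w:\Pi A(u)\nabla w\leq-2\alpha'\lambda_1\int_\Omega w\cdot\Pi w.
\]
Thus $\|w(t)\|_2\leq Ce^{-\alpha'\lambda_1t}$. Interpolation with the bound in $C^j$, for $j$ sufficiently large, proves \eqref{decay}.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{COR}.}\\
Take $\cO=(0,\infty)^n$ and $h(z)=\sum_i\pi_i(z_i\log z_i-z_i+1)$. Then (H1) and (H3) hold, $h'$ is onto, and $h^{d/(d+2)}\leq C(1+|z|)$.

In case (i), let $G$ have the components $G_i=\sqrt{z_i}$ and $G_{ij}=\sqrt{z_iz_j}$, the latter for the ordered pairs $(i,j)$ with $a_{ij}>0$. For smooth positive $u$,
\[
(A(u)\nabla u)_i=2a_{i0}G_i\nabla G_i+2\sum_ja_{ij}G_{ij}\nabla G_{ij}.
\]
This defines $B$, and $|B|\leq C|G|$. As in \cite{CDJ}, the symmetry of $\pi_ia_{ij}$ gives
\[
\sum_i\pi_i\nabla\log u_i\cdot(A(u)\nabla u)_i=4\sum_i\pi_ia_{i0}|\nabla G_i|^2+2\sum_{i,j}\pi_ia_{ij}|\nabla G_{ij}|^2.
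\]
So $\Lambda$ is a constant positive diagonal matrix, and (H2) and (H4) hold. In case (ii), take $G(z)=z$ and $B(z)=(z_ia_{ij})$, and let $\Lambda$ be the symmetric part of $(\pi_ia_{ij})$. Theorems \ref{TH1} and \ref{TH2} therefore apply in both cases.

For the last assertion, note that $D(u)\geq c\|\nabla u\|_2^2$ in the cases stated. Since $h\leq C(1+|z|^{3/2})$, Poincar\'e's inequality gives $H(u)\leq C(1+D(u)^{3/4})$, where $C$ depends on $u_I$ only through $u_*$. Hence $D(u)\geq cH(u)^{4/3}$ whenever $H(u)\geq R_0$, for a suitable $R_0=R_0(u_*)$. By \eqref{ent}, the solution spends a time at most $C2^{-j/3}$ in the range $2^jR_0<H(u)\leq2^{j+1}R_0$. Summing over $j\geq0$, we find $s\in\cT$ with $s\leq C$ and $H(u(s))\leq R_0$. We then apply Theorem \ref{TH2} to $u(\cdot+s)$.\qed

\begin{remark}\label{LV}
Consider case (ii), or case (i) with all $a_{ii}>0$. The Lotka--Volterra terms $f_i(z)=z_i(b_{i0}-\sum_jb_{ij}z_j)$ with $b_{ij}\geq0$ satisfy (H3) and (H4), so Theorems \ref{TH1} and \ref{TH3} apply. Let $U$ be a smooth positive steady state, possibly nonconstant, which is asymptotically stable in $C^1$ among classical solutions. Then every entropy solution with small $\cH_0=\cH(u_I|U)$ is classical for all $t>C_0\cH_0^{2/d}$ and converges to $U$. Indeed, by \eqref{smooth} it lies in the basin of attraction of $U$ at some time in $\cT\cap(\frac12,1)$. From then on it agrees with the global classical solution, by repeated use of the case $\cH_0=0$ of Theorem \ref{TH3}.
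\end{remark}

\begin{remark}
The order $\cH_0^{2/d}$ of the waiting time in Theorem \ref{TH3} is sharp. Let $\Omega$ be a ball centered at the origin and consider $\partial_tu=\nabla\cdot(u\nabla u)$, which is \eqref{bt} with $n=1$. Take $U\equiv1$ and $u_I=\min\{1,|x|^2/r^2\}$ with $r$ small, so that $\cH_0=cr^d$. The usual solution, obtained as a limit of positive solutions, is an entropy solution. By comparison,
\[
u(x,t)\leq\frac{|x|^2}{r^2-2(d+2)t}\qquad\text{for }t<\frac{r^2}{2(d+2)}.
\]
Hence $u$ still vanishes at the origin up to a time of order $\cH_0^{2/d}$.
\end{remark}

\end{document}
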